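\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[linktocpage=true,colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{nott}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{pr}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\oh}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\wed}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
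\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Good reduction of prime Fano threefolds]{The Shafarevich conjecture for prime Fano threefolds via fibers of period maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Let $K$ be a number field and $S$ a finite set of its places. We show that there are only finitely many prime Fano threefolds of genus $6$ or $8$ over $K$ with good reduction outside $S$. In genus $9$ and in genus $10$ we construct infinitely many over $\QQ$, pairwise non-isomorphic over $\Qb$, with good reduction outside a fixed finite set of primes. These were the four remaining cases of the Shafarevich conjecture for Fano threefolds of Picard rank one, which therefore holds for exactly $14$ of the $17$ families.
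\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $K$ be a number field and let $S$ be a finite set of finite places of $K$. This paper is about the number of smooth Fano threefolds $X$ over $K$ that have \emph{good reduction} at every $v\notin S$, meaning that $X$ has a smooth proper model over the local ring of $v$ whose special fiber is again Fano. We consider threefolds of geometric Picard rank one. These form $17$ deformation families \cite{IP}, of two kinds:
\begin{enumerate}[(a)]
\item seven families in which the canonical class is divisible;
\item ten families of \emph{prime} Fano threefolds, in which the canonical class generates the geometric Picard group. They are indexed by the \emph{genus} $g\in\{2,\dots,10,12\}$, defined by $(-K_X)^3=2g-2$.
\end{enumerate}
One says that the \emph{Shafarevich conjecture} holds for a family if, for all $K$ and $S$, the members of the family over $K$ with good reduction outside $S$ fall into finitely many $K$-isomorphism classes. This has been decided for all the families except those of genus $6$, $8$, $9$ and $10$. We prove the following.

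\begin{thm}[Theorem~\ref{thm:conclusion}]\label{thm:main}
\leavevmode
\begin{enumerate}[(1)]
\item The Shafarevich conjecture holds for prime Fano threefolds of genus $6$ and of genus $8$.
\item Let $g=9$ or $g=10$. There are an integer $N\geq 1$ and infinitely many prime Fano threefolds of genus $g$ over $\QQ$, pairwise non-isomorphic over $\Qb$, with good reduction at all primes not dividing $N$.
\end{enumerate}
Consequently, among the $17$ families of Picard rank one, the conjecture fails precisely for the prime Fano threefolds of genus $9$, $10$ and $12$.
\end{thm}

The model for such statements is Faltings' finiteness theorem for curves and abelian varieties \cite{Fal83}. Scholl \cite{Scholl} proved the analogue for del Pezzo surfaces. The problem for Fano threefolds was raised by Javanpeykar and Loughran \cite[Question~1.6]{JL18}. Their work \cite{JL17,JL18}, together with that of Licht \cite{Licht}, proves the conjecture for the families in (a) and for $2\leq g\leq 5$. Ito, Kanemitsu, Takamatsu and Tanaka proved it for $g=7$ \cite{IKTT24} and disproved it for $g=12$ \cite{IKTT26}. Their counterexample consists of infinitely many twists of a single threefold, whose automorphism group contains $\mathbb{G}_a$.

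For the families with non-zero intermediate Jacobian $J(X)$, the known proofs combine Faltings' theorem with a Torelli theorem. In genus $6$, $8$, $9$ and $10$ no Torelli theorem holds: the general fibers of the period map $X\mapsto J(X)$ have dimension $2$, $5$, $6$ and $7$, respectively. The mechanism of \cite{IKTT26} is not available either, since all automorphism groups are finite \cite{KPS}. What remains is a Diophantine question about the integral points on the fibers of the period map, and we answer it in each of the four cases.

In genus $6$, the fibers are built from Eisenbud--Popescu--Walter (EPW) surfaces, by the work of Debarre, Iliev, Kuznetsov and Manivel \cite{DIM,DK18,DKmod,DKjac}. We identify the tangent bundle of the canonical double cover of every such surface, and deduce that the cover has finitely many points over each number field. The identification is a version of Logachev's tangent bundle theorem for the surface of conics on a general threefold of genus $6$ \cite{Logachev}, and the deduction follows Moriwaki \cite{Moriwaki}. In genus $8$, the fibers are affine and inject into an abelian variety, by results of Markushevich--Tikhomirov, Iliev--Markushevich and Druel \cite{MT,IM,Druel}. In both cases we conclude using Faltings' theorems on subvarieties of abelian varieties \cite{Fal91,Fal94}.

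In genus $9$ and $10$, on the other hand, we find a copy of $\mathbb{A}^1$, respectively $\mathbb{G}_m$, inside a fiber. We obtain these by applying the inverse of Iskovskikh's double projection to explicit embeddings of the curves $y^3=x^4+x$ and $y^2=x^5-x$. Birational links over a one-dimensional base were used to study good reduction in \cite{IKTT24,IKTT26}. Here they also serve to show that our families are not isotrivial.

The paper is organized in the following way. Section~\ref{sec:prelim} collects what we need about integral points on moduli stacks. Genus $6$ is treated in Section~\ref{sec:six} and genus $8$ in Section~\ref{sec:eight}. In Section~\ref{sec:nine} we construct the two families of counterexamples and complete the proof of Theorem~\ref{thm:main}. A closing example shows that, in genus $8$, fixing the intermediate Jacobian and the field of definition still leaves infinitely many threefolds.

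\section{Preliminaries}\label{sec:prelim}

\subsection{The moduli stacks $\MM_g$}
A \emph{Fano scheme} is a smooth proper morphism whose geometric fibers are connected and have ample anticanonical bundle. Fano schemes form an algebraic stack, locally of finite type over $\ZZ$, on which the geometric Picard rank, the index and the degree are locally constant \cite[\S2]{JL18}. Let $\MM_{g,\ZZ}$ be the open and closed substack of prime Fano threefolds of genus $g$, and let $\MM_g$ be its base change to $\Qb$.

For $g\geq 4$, the anticanonical bundle of such a threefold is very ample in every characteristic \cite{IP,Tanaka}, so $\MM_{g,\ZZ}$ is of finite type. The stack $\MM_g$ is smooth, and for $g\leq 10$ it is Deligne--Mumford \cite[Theorem~1.1.2]{KPS}. If $X/K$ has good reduction outside $S$, then it comes from a point of $\MM_{g,\ZZ}(\oh_{K,S})$: one spreads $X$ out and glues in the given local models at finitely many places.

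\subsection{Integral sets and Faltings' theorems}
We use the notion of arithmetic hyperbolicity for stacks from \cite{JL21}. All stacks in this subsection are algebraic and finitely presented. For a stack $\XX$ over $\Qb$, write $|\XX|$ for the set of isomorphism classes of its $\Qb$-points.

\begin{deff}
A subset $\Sigma\subseteq|\XX|$ is \emph{integral} if $\XX$ has a model over some $\oh_{K,S}\subset \Qb$ such that all elements of $\Sigma$ come from $\oh_{K,S}$-points of the model. The stack $\XX$ is \emph{arithmetically hyperbolic} if all its integral subsets are finite.
\end{deff}

We are free to enlarge $K$ and $S$. Since morphisms spread out, the choice of model is irrelevant, and the image of an integral set under a morphism is integral. The next lemma contains standard forms of the Chevalley--Weil theorem; compare \cite{JL21}.

\begin{lem}\label{lem:CW}
Let $\Sigma\subseteq|\XX|$ be integral.
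\begin{enumerate}[(1)]
\item If $\XX'\to\XX$ is finite \'etale, then the preimage of $\Sigma$ is integral.
\item Let $f:\XX'\to\XX$ be finite, and let $\mathcal{U}\subseteq\XX$ be an open substack such that $f$ identifies $f^{-1}(\mathcal U)$ with $\mathcal{U}_{\mathrm{red}}$. Then the preimage of $\Sigma\cap|\mathcal U|$ is integral in $\XX'$.
\item Let $f:\XX\to\YY$ be a morphism to a separated Deligne--Mumford stack, and let $y\in\YY(\Qb)$. Then the elements of $\Sigma$ above the class of $y$ lift to an integral subset of the fiber $\XX\times_{\YY}y$.
\item Suppose that $\XX$ is separated, Deligne--Mumford and arithmetically hyperbolic. Then the $\oh_{K,S}$-points of any model of $\XX$ give finitely many $K$-isomorphism classes.
\end{enumerate}
\end{lem}

\begin{proof}
We spread out all the data over $\oh=\oh_{K,S}$. In (1), the preimage of an $\oh$-point is finite \'etale of bounded degree over $\oh$. By Hermite's theorem, a single finite extension of $K$ splits all these preimages. In (2), the generic point of an $\oh$-point lifts to $\XX'$, and the lift extends over $\oh$ because $f$ is finite and $\oh$ is normal.

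For (3), we may assume that the model of $\YY$ has finite unramified diagonal and that $y$ is an $\oh$-point. Let $y'$ be another $\oh$-point, isomorphic to $y$ over $\Qb$. The scheme $\Isom(y,y')$ is finite and unramified over $\oh$, with generic fiber of degree $|\Aut(y_{\Qb})|$. The closure of this generic fiber is flat, hence \'etale. By Hermite's theorem there is a finite Galois extension $K'/K$, independent of $y'$, such that $y$ and $y'$ are isomorphic over the integral closure of $\oh$ in $K'$. This proves (3).

In (4) there are finitely many classes over $\Qb$. By the preceding paragraph, the points in the class of a given $x$ all become isomorphic to $x$ over one finite Galois extension $K'$. We conclude because $\mathrm{H}^1(\mathrm{Gal}(K'/K),\Aut(x_{K'}))$ is finite.
\end{proof}

\begin{thm}[Faltings \cite{Fal83,Fal91,Fal94}]\label{thm:Faltings}
\leavevmode
\begin{enumerate}[(1)]
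\item The moduli stack of principally polarized abelian varieties of a given dimension is arithmetically hyperbolic.
\item The complement of an ample divisor in an abelian variety over $\Qb$ is arithmetically hyperbolic.
\item If an irreducible closed subvariety of an abelian variety over $\Qb$ has a dense set of points defined over one number field, then it is a translate of an abelian subvariety.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:affine}
Let $Z$ be a reduced affine scheme of finite type over $\Qb$. If $Z_{\CC}$ has an injective morphism to a complex abelian variety, then $Z$ is arithmetically hyperbolic.
\end{lem}

\begin{proof}
By spreading out over a finitely generated $\Qb$-algebra and specializing, we get an injective morphism from $Z$ to an abelian variety over $\Qb$. Suppose that $Z$ has an infinite integral subset. Replacing $Z$ by a component of its closure, we may assume that $Z$ is irreducible, of positive dimension, and that the subset is dense.

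By Theorem~\ref{thm:Faltings}(3), the closure $B$ of the image of $Z$ is a translate of an abelian subvariety. The morphism $Z\to B$ is injective and dominant, hence birational, hence an open immersion by Zariski's main theorem. Since $Z$ is affine, $B\setminus Z$ is a divisor. This divisor is ample, for otherwise it would be invariant under a non-zero abelian subvariety and $Z$ would contain a complete curve. This contradicts Theorem~\ref{thm:Faltings}(2).
\end{proof}

\section{EPW surfaces and threefolds of genus $6$}\label{sec:six}

We work over $\Qb$. Let $V_6$ be a vector space of dimension $6$ with a volume form, so that $\wed^3V_6$ is a symplectic space. Let $A\subset\wed^3V_6$ be a Lagrangian subspace \emph{without decomposable vectors}, that is, containing no non-zero $v_1\wedge v_2\wedge v_3$. The associated (dual) \emph{EPW surface} is
$$Y=\{V_5\subset V_6 \mid \dim(A\cap\wed^3V_5)\geq 2\}\subset\PP(V_6^\vee),$$
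with its reduced structure. Let $Y^\circ\subseteq Y$ be the open subset where the dimension is exactly $2$, and let $\RR\subset A\otimes\oh_{Y^\circ}$ be the rank $2$ subbundle with fibers $A\cap\wed^3V_5$.

It is known that $Y$ is an integral normal surface, that $Y^\circ$ is smooth, and that $Y\setminus Y^\circ$ is finite \cite[Theorem~B.2]{DK18}. Moreover, $Y$ has a double cover whose singularities are ordinary double points \cite[Theorem~5.2]{DKcov}. In particular $Y$ has quotient singularities.

We start with some linear algebra.

\begin{lem}\label{lem:pencil}
Let $Q$ be a vector space of dimension $5$, and let $P\subset\wed^2Q$ be a $2$-dimensional subspace containing no non-zero decomposable bivector. Then
$$U=\{w\in Q\mid w\wedge\eta\wedge\eta'=0\text{ for all }\eta,\eta'\in P\}$$
has dimension $2$, and there is a canonical isomorphism $P\otimes\det P\simeq U\otimes\det Q$.
\end{lem}

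\begin{proof}
All non-zero members of $P$ have rank $4$. By Kronecker's classification of pencils of skew forms, $Q$ has a basis $e_1,e_2,f_1,f_2,f_3$ in which $P$ consists of the elements
$$\eta_{s,t}=e_1\wedge(sf_1+tf_2)+e_2\wedge(sf_2+tf_3).$$
Under $\wed^4Q\simeq Q^\vee\otimes\det Q$, the square $\eta_{s,t}\wedge\eta_{s,t}$ is a fixed non-zero multiple of the covector $t^2f_1^*-stf_2^*+s^2f_3^*$. Thus $U=\langle e_1,e_2\rangle$. The contraction of this covector with $\eta_{s',t'}$ is
$$\pm(st'-s't)(te_1-se_2).$$
Hence the contraction of $\eta\wedge\eta$ with $\eta'$ defines a linear isomorphism $P\otimes\det P\to U\otimes\det Q$, which does not depend on the basis.
\end{proof}

\begin{prop}\label{prop:tangent}
The line bundle $\LL=(\det\RR)(3)$ on $Y^\circ$ satisfies $\LL^{\otimes2}\simeq\oh_{Y^\circ}$, and $T_{Y^\circ}\simeq\RR\otimes\LL$.
\end{prop}

\begin{proof}
Put $V=V_6^\vee$. The volume form identifies $\wed^3V_6$ with $\wed^3V$. This identification preserves Lagrangians and decomposable vectors, and it takes $\wed^3V_5$ to $v\wedge\wed^2V$, where $v\in V$ is an equation of $V_5$. Let $\mathcal Q=(V\otimes\oh)/\oh(-1)$, so that $\det\mathcal Q=\oh(1)$ and $T_{\PP(V)}=\mathcal Q(1)$. The spaces $v\wedge\wed^2V$ form a Lagrangian subbundle $\mathcal F\simeq(\wed^2\mathcal Q)(-1)$ of $\wed^3V\otimes\oh$, with $\det\mathcal F=\oh(-6)$. On $Y^\circ$ the symplectic form gives an exact sequence
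$$0\to\RR\to A\otimes\oh\to\mathcal F^\vee\to\RR^\vee\to0.$$
Taking determinants, we obtain $\LL^{\otimes 2}\simeq\oh$.

Since $A$ has no decomposable vectors, Lemma~\ref{lem:pencil} applies to all fibers of $\mathcal P=\RR(1)\subset\wed^2\mathcal Q$. It gives a rank $2$ subbundle $\mathcal U\subset\mathcal Q|_{Y^\circ}$ with
$$\mathcal U(1)\simeq\mathcal P\otimes\det\mathcal P\simeq\RR\otimes\LL.$$
It remains to check that $T_{Y^\circ}\subseteq\mathcal U(1)$, as both are subbundles of rank $2$. Let $v+\epsilon w$ represent a tangent vector to $Y^\circ$ at $[v]$, and let $v\wedge\eta$ and $v\wedge\eta'$ be elements of the fiber of $\RR$. As $\RR$ is a subbundle, $v\wedge\eta$ extends to an element $(v+\epsilon w)\wedge(\eta+\epsilon\theta)$ of $A[\epsilon]$. Thus $w\wedge\eta+v\wedge\theta$ lies in $A$. It is therefore orthogonal to $v\wedge\eta'$, which means that $v\wedge w\wedge\eta\wedge\eta'=0$.
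\end{proof}

Let $\widetilde Y^\circ\to Y^\circ$ be the \'etale double cover defined by a trivialization of $\LL^{\otimes2}$.

\begin{prop}\label{prop:Mordell}
The surface $\widetilde Y^\circ$ has finitely many points over each number field over which it is defined.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:tangent}, the tangent bundle of $\widetilde Y^\circ$ is the pullback of $\RR\subset A\otimes\oh$. So each $\beta\in A^\vee$ defines a regular $1$-form $\omega_\beta$ on $\widetilde Y^\circ$, and these forms generate the cotangent bundle. We argue on one connected component at a time.

The normalization of $Y$ in $\widetilde Y^\circ$ is \'etale over $Y$ away from finitely many points, so it has quotient singularities. Hence the $\omega_\beta$ extend to a resolution of it \cite[\S1]{Steenbrink}. Let $\alpha:\widetilde Y^\circ\to B$ be the restriction of the Albanese morphism of the resolution. Each $\omega_\beta$ is the pullback of an invariant form on $B$. In particular $\alpha$ is unramified.

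Suppose that there are infinitely many points over some number field. Let $Z$ be a positive-dimensional component of their closure. By Theorem~\ref{thm:Faltings}(3), $\alpha(Z)$ is dense in a translate of a non-zero abelian subvariety $B'\subseteq B$. Fix a non-zero invariant vector field $\xi$ on $B$ tangent to $B'$. For general $z\in Z$ there is a tangent vector $\xi_z$ at $z$ with $d\alpha(\xi_z)=\xi$. The numbers $\omega_\beta(\xi_z)$ do not depend on $z$. In other words, $\xi_z$, viewed as an element of $\RR_z\subset A$, is a fixed non-zero trivector $a$.

In the notation of the previous proof, $a$ is then divisible by $v$ for infinitely many points $[v]\in\PP(V)$. A trivector divisible by two independent vectors is decomposable, which contradicts our assumption on $A$.
\end{proof}

We now recall how these surfaces are related to $\MM_6$. Prime Fano threefolds of genus $6$ are the same as smooth Gushel--Mukai threefolds. For a family $\pi:\XX\to T$ of them, let $\mathcal W$ be the dual of $\pi_*\omega_{\XX/T}^{-1}$, and let $\mathcal V_6\subset\Sym^2\mathcal W^\vee$ be the rank $6$ bundle of quadrics containing $\XX$. Debarre and Kuznetsov \cite{DK18,DKmod} attach to the family, compatibly with base change,
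\begin{itemize}
\item a subbundle $\mathcal V_5\subset\mathcal V_6$ of rank $5$;
\item a line bundle $\mathcal N$ and a map $\mu:\mathcal W\otimes\mathcal N\to\wed^2\mathcal V_5$;
\item a Lagrangian subbundle $\mathcal A\subset\wed^3\mathcal V_6$ whose fibers have no decomposable vectors.
\end{itemize}
A threefold is \emph{ordinary} if $\mu$ is injective at the corresponding point, and \emph{special} otherwise. On the ordinary locus, $\mathcal A\cap\wed^3\mathcal V_5$ is the annihilator of the image of $\mu$ under the pairing $\wed^3\mathcal V_5\otimes\wed^2\mathcal V_5\to\det\mathcal V_5$.

Let $\mathcal E$ be the quotient stack of the space of Lagrangians without decomposable vectors by $\PGL(V_6)$. These Lagrangians are GIT stable \cite{OGrady}, so $\mathcal E$ is separated and Deligne--Mumford. The above construction defines a morphism $\MM_6\to\mathcal E$. We use the following facts.

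\begin{thm}\label{thm:GM}
\leavevmode
\begin{enumerate}[(1)]
\item \textup{(\cite[\S3]{DK18}, \cite{DKmod})} The stack $\MM_6$ is separated. The map $X\mapsto(V_6,V_5,A)$ is a bijection from $|\MM_6|$ to the set of isomorphism classes of triples with $A$ as above and $[V_5]\in Y$. It identifies the ordinary locus of $\MM_6$ with the quotient stack by $\PGL(V_6)$ of the space of pairs $(V_5,A)$ with $[V_5]\in Y^\circ$.
\item \textup{(\cite[Theorem~1.1 and \S6]{DKjac})} The principally polarized intermediate Jacobian $J(X)$ depends only on the image of $X$ in $|\mathcal E|$.
\item \textup{(\cite[Theorem~5.1]{DIM})} At an ordinary threefold, the kernel of the differential of the period map has dimension $2$.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:six}
The stack $\MM_6$ is arithmetically hyperbolic.
\end{prop}

\begin{proof}
Let $\Sigma\subseteq|\MM_6|$ be integral. The period map is a morphism of stacks defined over $\QQ$ \cite{JL18}, so the members of $\Sigma$ have finitely many intermediate Jacobians by Theorem~\ref{thm:Faltings}(1). By Theorem~\ref{thm:GM}(3), the ordinary threefolds with a given intermediate Jacobian $J$ form a locus of dimension at most $2$. By parts (1) and (2), each point of $|\mathcal E|$ that gives rise to $J$ contributes a $2$-dimensional subset of this locus, namely the image of its surface $Y^\circ$. These subsets are disjoint, so they are finite in number. Hence $\Sigma$ has finite image in $|\mathcal E|$.

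By Lemma~\ref{lem:CW}(3), it suffices to show that the fiber $\Phi$ of $\MM_6\to\mathcal E$ over a fixed $A$ is arithmetically hyperbolic. By Theorem~\ref{thm:GM}(1), $\Phi$ has finitely many special points, and the morphism $\Phi\to\PP(V_6^\vee)$ given by $\mathcal V_5$ identifies the reduced ordinary locus with $Y^\circ$. Let $\Phi'$ be the normalization of the closure of $Y^\circ$ in $\Phi$. It is a normal Deligne--Mumford stack of dimension $2$, and $\Phi'\setminus Y^\circ$ is finite.

We claim that $\LL$ extends to a line bundle on $\Phi'$. On $\Phi'$ we have $\mathcal V_6=V_6\otimes\mathcal N'$ for a line bundle $\mathcal N'$. On $Y^\circ$ we therefore have
$$\RR\otimes\mathcal N'^{\otimes3}=\mathcal A\cap\wed^3\mathcal V_5\simeq(\operatorname{coker}\mu)^\vee\otimes\det\mathcal V_5.$$
As $\mu$ is injective there, $\det\RR$ is a product of powers of $\mathcal N$, $\mathcal N'$, $\det\mathcal W$ and $\det\mathcal V_5$. These line bundles, and $\oh(1)$, are defined on all of $\Phi'$, which proves the claim.

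By normality, the trivialization of $\LL^{\otimes2}$ extends across $\Phi'\setminus Y^\circ$. So $\widetilde Y^\circ\to Y^\circ$ extends to a finite \'etale cover $\Phi''\to\Phi'$. By Lemma~\ref{lem:CW}(2) and (1), the ordinary members of an integral subset of $|\Phi|$ lift to an integral subset of $|\Phi''|$. These lifts are points of $\widetilde Y^\circ$ over a single number field, and Proposition~\ref{prop:Mordell} shows that there are finitely many.
\end{proof}

\section{Pfaffian cubics and threefolds of genus $8$}\label{sec:eight}

We continue to work over $\Qb$. To a $5$-dimensional space of skew forms $\Lambda\subset\wed^2V_6^\vee$ one attaches
$$X_\Lambda=\mathrm{Gr}(2,V_6)\cap\PP(\Lambda^\perp),\qquad Z_\Lambda=\{\Pf=0\}\subseteq\PP(\Lambda).$$
Let $\mathcal G\subset\mathrm{Gr}(5,\wed^2V_6^\vee)$ be the open set where the first intersection is transverse. By the theorem of Gushel and Mukai \cite{Mukai,BKM}, the prime Fano threefolds of genus $8$ are exactly the $X_\Lambda$ with $\Lambda\in\mathcal G$, and every isomorphism between two of them comes from a unique element of $\PGL(V_6)$. The next lemma is essentially contained in \cite{Kuznetsov}.

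\begin{lem}\label{lem:eightstack}
We have $\Lambda\in\mathcal G$ if and only if $Z_\Lambda$ is a smooth cubic threefold. Moreover, $\MM_8\simeq[\mathcal G/\PGL(V_6)]$, and this stack is separated.
\end{lem}

\begin{proof}
Transversality fails at $[U]\in X_\Lambda$ exactly when $U\subseteq\ker\omega$ for some non-zero $\omega\in\Lambda$. The cubic form $\Pf|_\Lambda$ is singular at $\omega$ exactly when $\omega$ has rank $2$, or $\omega$ has rank $4$ and $[\ker\omega]\in X_\Lambda$. If $\omega$ has rank $2$, then the fourfold $\mathrm{Gr}(2,\ker\omega)$ meets $X_\Lambda$, which is cut out on it by four linear equations. This proves the first assertion.

So $\mathcal G$ is the non-vanishing locus of an invariant, the discriminant of $\Pf|_\Lambda$, and is affine. The stabilizers are the finite groups $\Aut(X_\Lambda)$. Hence all points of $\mathcal G$ are GIT stable, and the quotient stack is separated. The morphism $[\mathcal G/\PGL(V_6)]\to\MM_8$ of smooth Deligne--Mumford stacks is an equivalence on $\Qb$-points. It is an isomorphism by Zariski's main theorem.
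\end{proof}

\begin{prop}\label{prop:eight}
The stack $\MM_8$ is arithmetically hyperbolic.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:eightstack}, the rule $X_\Lambda\mapsto Z_\Lambda$ is a morphism from $\MM_8$ to the moduli stack of smooth cubic threefolds. The latter is separated, Deligne--Mumford and arithmetically hyperbolic \cite{JL17}. By Lemma~\ref{lem:CW}(3), it suffices to treat the fiber $\Phi$ over a fixed smooth cubic $Z=\{c=0\}\subset\PP^4$.

Let $P$ be the reduced affine scheme of skew $6\times6$ matrices $m$ of linear forms on $\PP^4$ with $\Pf(m)=c$. The group $\SL_6$ acts on it by congruence. There is a natural morphism $\Phi_{\mathrm{red}}\to P/\!\!/\SL_6$, and $|\Phi|$ is the set of orbits. For $m\in P$, let
$$E_m=\operatorname{coker}\bigl(m:\oh_{\PP^4}(-2)^{6}\to\oh_{\PP^4}(-1)^{6}\bigr).$$
This is a stable vector bundle of rank $2$ on $Z$ with $c_1=0$ and $c_2=2$ \cite[\S8]{Beauville}. For every smooth complex cubic threefold $Z$, the Abel--Jacobi class of $c_2$ defines an open immersion of the moduli space of such bundles into $J(Z)$ \cite{Druel}; see also \cite{MT,IM}. We obtain a morphism $(P/\!\!/\SL_6)_{\CC}\to J(Z)$.

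Suppose that $m$ and $m'$ have the same image in $J(Z)$, so that $E_m\simeq E_{m'}$. By uniqueness of minimal resolutions, $m'=amb$ for invertible constant matrices $a,b$. Transposing gives $m'=b^{t}ma^{t}$. Since $E_m$ is simple, $b$ is a scalar multiple of $a^t$. Thus $m'=hmh^t$ for some $h$, and comparing Pfaffians shows that $\det h=1$.

Distinct orbits therefore have distinct images in $J(Z)$. It follows that $|\Phi|$ injects into the affine scheme $P/\!\!/\SL_6$, which in turn injects into $J(Z)$. We conclude by Lemma~\ref{lem:affine}.
\end{proof}

\section{Double projection and threefolds of genus $9$ and $10$}\label{sec:nine}

Unless we say otherwise, varieties in this section are over an algebraically closed field of characteristic zero.

\begin{nott}\label{not:pair}
Consider a pair $(M,\Gamma)$, where $\Gamma\subset M$ is a smooth connected curve of degree $7$ and
\begin{itemize}
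\item for $g=9$: $M=\PP^3$, the curve $\Gamma$ has genus $3$, and we put $r=4$;
\item for $g=10$: $M\subset\PP^4$ is a smooth quadric, $\Gamma$ has genus $2$, and we put $r=3$.
\end{itemize}
Let $\widetilde M$ be the blow-up of $M$ along $\Gamma$, with exceptional divisor $E$ and hyperplane class $H$. Put $D=-K_{\widetilde M}=rH-E$ and $F=D-H$.
\end{nott}

From $H^2E=0$, $HE^2=-7$ and $E^3=2-2g(\Gamma)-7r$ one computes:
\begin{equation}\label{eq:numbers}
\begin{array}{c|ccccc}
 & D^3 & D^2H & D^2E & D^2F & DF^2\\ \hline
g=9 & 12 & 9 & 24 & 3 & -2\\
g=10 & 14 & 11 & 19 & 3 & -2
\end{array}
\end{equation}

\begin{deff}
The pair $(M,\Gamma)$ is \emph{admissible} if the twisted ideal sheaf $\mathcal I_{\Gamma/M}(r)$ is globally generated; equivalently, if $|D|$ has no base points.
\end{deff}

For an admissible pair, $D$ is nef and $D^2(F-H)<0$. So $\Gamma$ lies on no member of $|\oh_M(r-2)|$. In particular it spans the ambient projective space.

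\begin{thm}[{Iskovskikh, \cite[\S4.3]{IP}}]\label{thm:Isk}
Let $X$ be a prime Fano threefold of genus $g\in\{9,10\}$, and let $\widetilde X$ be its blow-up along any line $\ell$. Then $\widetilde X$ is related by a flop to $\widetilde M$ for a pair $(M,\Gamma)$ as in Notation~\ref{not:pair}. The exceptional divisor of $\widetilde X\to X$ has class $F$, and the pullback of $-K_X$ has class $D+F$.
\end{thm}

We call $(M,\Gamma)$ the \emph{double projection} of $(X,\ell)$. It is admissible: $|-K_{\widetilde X}|$ has no base points because $\ell$ is cut out by hyperplanes, and a flop preserves this property.

The converse is also classical \cite[\S4.3]{IP}. We include a proof, because we need it for every admissible pair and not only for a general one.

\begin{prop}\label{prop:inverse}
Every admissible pair is the double projection of some $(X,\ell)$.
\end{prop}

\begin{proof}
We have $h^0(\oh_M(r-1))-h^0(\oh_\Gamma(r-1))=1$; the two numbers are $20$ and $19$ for $g=9$, and $14$ and $13$ for $g=10$. So the class $F$ contains an effective divisor, which we also call $F$. It is prime, since $\Gamma$ lies on no surface of smaller degree and $D^2F<D^2E$.

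The divisor $D$ is nef and big. Suppose that it contracts a prime divisor $G$, and write $G\sim aF-bD$. Then $D^2G=0$ gives $3a=bD^3$. By \eqref{eq:numbers}, $G$ is different from $E$ and $F$. Hence the coefficient $a(r-1)-br$ of $H$ in $G$ is positive, which forces $a,b>0$. But then $DFG=-2a-3b<0$, which is impossible for a nef divisor and two distinct prime divisors.

Thus either $D$ is ample, and we put $\widetilde X=\widetilde M$, or $D$ defines a small contraction, and we let $\widetilde X$ be its flop. The threefold $\widetilde X$ is smooth and projective of Picard rank $2$ \cite{Kollar}, and intersection numbers having $D$ as a factor are unchanged. Let $\psi:\widetilde X\to X$ be the contraction of the remaining extremal ray, on which $D$ is positive.

The nef cones of $\widetilde M$ and $\widetilde X$ together form the cone spanned by $H$ and the pullback of an ample class on $X$. The class $F$ is outside this cone, since $DF^2<0$. It lies on the side opposite to $E$, since $E+F=(r-1)H$. So $F$ is negative on the ray contracted by $\psi$, and $\psi$ is birational with exceptional divisor $F$.

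By Mori's classification \cite{Mori}, a divisor contracted to a point would have $D^2F\in\{1,2,4\}$. Therefore $X$ is smooth and $\psi$ is the blow-up of a smooth curve $\ell$. The formulas
$$DF^2=2g(\ell)-2,\qquad D^2F=-K_X\cdot\ell+2-2g(\ell)$$
show that $\ell$ is rational and $-K_X\cdot\ell=1$. Hence $X$ is a prime Fano threefold, $\ell$ is a line, and $(-K_X)^3=D^3+4=2g-2$.
\end{proof}

Both constructions can be carried out in one-parameter families.

\begin{lem}\label{lem:families}
\leavevmode
\begin{enumerate}[(1)]
\item Let $T$ be a smooth curve over $\QQ$, and let $\Gamma_T\subset M_T\subseteq\PP^n_T$ be closed subschemes, smooth over $T$, whose geometric fibers are admissible pairs. Then there is a Fano scheme $\XX\to T$ whose geometric fibers are the threefolds given by Proposition~\ref{prop:inverse}.
\item Let $X$ be a prime Fano threefold of genus $9$ or $10$ over $\Qb$, let $R\supset\Qb$ be a discrete valuation ring, and let $\ell_R\subset X_R$ be a flat family of lines. Then there are closed subschemes $\Gamma_R\subset M_R\subseteq\PP^n_R$, smooth over $R$, whose geometric fibers are the double projections of those of $(X_R,\ell_R)$.
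\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\pi:\widetilde M_T\to T$ be the blown-up family, and consider
$$\bigoplus_{k\geq0}\pi_*\oh(k(D+F)).$$
On a geometric fiber, the sections of $k(D+F)$ are those of $-kK_X$, and their dimension depends only on $k$ and $g$. By Grauert's theorem, the summands are locally free and commute with base change. The fibers of this algebra are the anticanonical rings, which are generated in degree one \cite{IP}. Its $\Proj$ is the required family.

(2) Let $\widetilde X_R$ be the blow-up of $\ell_R$. It carries the classes $D$, $F$, $H=D-F$ and $E=rH-D$. By Theorem~\ref{thm:Isk}, on both geometric fibers we have
$$h^0(kH)=h^0(\oh_M(k)),\qquad h^0(E)=1,\qquad h^0(D)=g.$$
So the corresponding modules of sections are free and commute with base change. Put $M_R=\Proj\bigoplus_k\mathrm H^0(\widetilde X_R,kH)$. This is a smooth closed subscheme of $\PP^n_R$ with the correct fibers.

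Let $e$ generate $\mathrm H^0(\widetilde X_R,E)$, and let $\Gamma_R\subset M_R$ be defined by the forms in
$$e\cdot\mathrm H^0(\widetilde X_R,D)\subseteq\mathrm H^0(\widetilde X_R,rH).$$
On each geometric fiber, these are all the forms of degree $r$ on $M$ vanishing on $\Gamma$. By admissibility, the scheme-theoretic fibers of $\Gamma_R$ are the curves $\Gamma$. They are smooth and have the same Hilbert polynomial, so $\Gamma_R$ is flat and smooth over $R$.
\end{proof}

We now write down two families of admissible pairs. In each, $C$ is a curve over $\QQ$ with one point $\infty$ at infinity, and $\Gamma$ is the image of $C$ under a subspace of $\mathrm H^0(C,\oh(7\infty))$.

\begin{lem}\label{lem:nine}
Let $C$ be the smooth plane quartic $y^3=x^4+x$. For every $t\in\mathbb A^1$, the map
$$(1:y:x^2:xy+tx):C\to\PP^3$$
is a closed embedding. If $\Gamma_t$ denotes its image, then $(\PP^3,\Gamma_t)$ is admissible.
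\end{lem}

\begin{proof}
The four functions have poles of order $0,4,6,7$ at $\infty$. So the map is an immersion at $\infty$, separates $\infty$ from the affine points, and pulls $\oh(1)$ back to $\oh(7\infty)$. On the affine part it is a closed embedding, since $x=y^3-(x^2)^2$.

Write $\Gamma=\Gamma_t$. By the genus formulas for curves on planes, smooth quadrics and quadric cones, no smooth curve of degree $7$ and genus $3$ lies on a surface of degree at most $2$. Suppose that $\Gamma$ lies on two distinct cubics. They are irreducible, and their intersection has arithmetic genus $10$. It links $\Gamma$ to a Cohen--Macaulay curve $\Delta$ of degree $2$ and arithmetic genus $3+(2-7)=-2$ \cite{PS}. Comparing Euler characteristics shows that $\Gamma\cap\Delta$ has length $10$.

A reduced curve of degree $2$ has arithmetic genus $0$ or $-1$. So $\Delta$ is a double structure on a line $\lambda$, and $\mathcal I_\lambda^2\subseteq\mathcal I_\Delta$. As $\Gamma$ is smooth, $\Gamma\cap\lambda$ has length at least $5$. Projection from $\lambda$ then gives a non-constant map $C\to\PP^1$ of degree at most $2$, which is impossible for a smooth plane quartic.

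Hence $h^0(\mathcal I_\Gamma(3))=1$, and so $\mathrm H^1(\mathcal I_\Gamma(3))=0$. Also $\mathrm H^1(\oh_\Gamma(2))=0$. Thus $\mathcal I_\Gamma$ is $4$-regular in the sense of Castelnuovo and Mumford, and $\mathcal I_\Gamma(4)$ is globally generated.
\end{proof}

\begin{lem}\label{lem:ten}
Let $C$ be the genus $2$ curve $y^2=x^5-x$. The map
$$(z_0:z_1:z_2:z_3:z_4)=(1:x:y:xy:x^3):C\to\PP^4$$
is a closed embedding. Its image $\Gamma$ lies on all the quadrics
$$M_t:\quad z_4^2-z_2z_3-z_1^2+t(z_0z_3-z_1z_2)=0.$$
The quadric $M_0$ is singular. For $t\neq0$, the quadric $M_t$ is smooth and $(M_t,\Gamma)$ is admissible.
\end{lem}

\begin{proof}
The five functions include $x$ and $y$, and they have poles of order $0,2,5,7,6$ at $\infty$. So the map is a closed embedding of degree $7$. Substitution shows that $\Gamma\subset M_t$. The equation of $M_t$ can be written as
$$z_4^2-(z_2-tz_0)(z_3+tz_1)-z_1(z_1+t^2z_0)=0,$$
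so $M_t$ is smooth exactly when $t\neq0$.

The pairwise products of the five functions have poles of every order $0,2,4,5,\dots,14$. They therefore span $\mathrm H^0(C,\oh(14\infty))$, which gives $\mathrm H^1(\mathcal I_{\Gamma/\PP^4}(2))=0$. Also $\mathrm H^1(\oh_\Gamma(1))=0$. Thus $\mathcal I_{\Gamma/\PP^4}$ is $3$-regular, and $\mathcal I_{\Gamma/M_t}(3)$ is globally generated.
\end{proof}

Let $T=\mathbb A^1_{\QQ}$ if $g=9$, and $T=\mathbb G_{m,\QQ}$ if $g=10$. Applying Lemma~\ref{lem:families}(1) to these pairs, we obtain a family $\XX\to T$ of prime Fano threefolds of genus $g$.

\begin{prop}\label{prop:nonisotrivial}
Every isomorphism class over $\Qb$ occurs for only finitely many fibers $\XX_t$, $t\in T(\Qb)$.
\end{prop}

\begin{proof}
Suppose that $X$ occurs infinitely often. Then the finite type scheme $\Isom_{T_{\Qb}}(\XX_{\Qb},X\times T_{\Qb})$ dominates $T_{\Qb}$. So there are a finite extension $k$ of $\Qb(t)$ and a line $\ell\subset X_k$ whose double projection is isomorphic, over $k$, to the generic member of our family of pairs.

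Let $R\subset k$ be the valuation ring of a place above $t=\infty$ if $g=9$, and above $t=0$ if $g=10$. The line $\ell$ extends to a flat family of lines on $X_R$. Lemma~\ref{lem:families}(2) yields smooth models $\Gamma_R\subset M_R\subseteq\PP^n_R$ of the generic pair.

A curve of genus at least $2$ has at most one smooth proper model, so $\Gamma_R=C_R$. A line bundle on $C_R$ is determined by its generic fiber, so $\oh_{\Gamma_R}(1)\simeq\oh(7\infty)$. The linear forms on $\PP^n_R$ thus give a submodule
$$W\subseteq\mathrm H^0(C,\oh(7\infty))\otimes R.$$
It is saturated, because the special fiber of $\Gamma_R$ spans $\PP^n$. Hence $W$ is determined by $W\otimes_R k$, which is the space of functions in Lemma~\ref{lem:nine} or Lemma~\ref{lem:ten}.

If $g=9$, then $W$ has the basis $1,\,y,\,x^2,\,x+t^{-1}xy$. On the special fiber, all these functions have poles of order at most $6$, so $\infty$ is a base point. This contradicts the fact that $W$ embeds $C_R$.

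If $g=10$, then $W$ has the basis $1,x,y,xy,x^3$, so $z_0,\dots,z_4$ are coordinates on $\PP^4_R$. The scheme $M_R$ is the closure of its generic fiber, and is therefore given by the equation in Lemma~\ref{lem:ten}. Its special fiber is the singular quadric $M_0$, again a contradiction.
\end{proof}

We can now put the four cases together.

\begin{thm}\label{thm:conclusion}
For $g\in\{6,8\}$ and all $K$ and $S$, there are finitely many $K$-isomorphism classes of prime Fano threefolds of genus $g$ over $K$ with good reduction outside $S$. For $g\in\{9,10\}$, there is an $N$ such that $\MM_{g,\ZZ}(\ZZ[1/N])$ contains infinitely many $\Qb$-isomorphism classes.
\end{thm}

\begin{proof}
The Deligne--Mumford stacks $\MM_6$ and $\MM_8$ are separated, by Theorem~\ref{thm:GM}(1) and Lemma~\ref{lem:eightstack}. They are arithmetically hyperbolic, by Propositions~\ref{prop:six} and \ref{prop:eight}. The first assertion follows from Lemma~\ref{lem:CW}(4).

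For the second, choose an even $N$ such that $\XX\to T$ extends to a Fano scheme over $\mathbb A^1_{\ZZ[1/N]}$, respectively $\mathbb G_{m,\ZZ[1/N]}$. Its restrictions to the sections $t=2^j$, $j\geq0$, are Fano schemes over $\ZZ[1/N]$. By Proposition~\ref{prop:nonisotrivial}, they represent infinitely many $\Qb$-isomorphism classes.
\end{proof}

The last sentence of Theorem~\ref{thm:main} follows by combining this with \cite{JL17,JL18,Licht,IKTT24,IKTT26}.

\begin{rem}
The counterexamples above differ in kind from the one in \cite{IKTT26}. There, all the threefolds are isomorphic over $\Qb$, their automorphism groups are infinite, and their intermediate Jacobian is zero. Here the threefolds vary in moduli and have finite automorphism groups, and their intermediate Jacobian is the Jacobian of $C$.

We have not determined the best $N$. One cannot take $N=1$: by a theorem of Abrashkin and Fontaine \cite{Abrashkin,Fontaine}, the generic fiber of a smooth proper scheme over $\ZZ$ has $h^{1,2}=0$, whereas $h^{1,2}$ is $3$ in genus $9$ and $2$ in genus $10$.
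\end{rem}

\begin{pr}
In genus $8$, the good reduction of $X$ is needed even after the intermediate Jacobian has been fixed. Let $\Phi$ be a non-empty fiber as in the proof of Proposition~\ref{prop:eight}. Its stabilizers are trivial, since the bundles $E_m$ are simple. Its dimension is at least $15-10=5$, and it injects into an abelian variety of dimension $5$. So $\Phi_{\mathrm{red}}$ is birational to an abelian variety, and has infinitely many points over a suitable number field $K$.

As $\Aut(Z)$ is finite, these points give infinitely many geometrically distinct prime Fano threefolds of genus $8$ over $K$. They all have the same Pfaffian cubic $Z$, and hence the same intermediate Jacobian $J(Z)$ \cite{IM}. By Theorem~\ref{thm:conclusion}, for each finite set $S$, all but finitely many of them have bad reduction at some place outside $S$.
\end{pr}

\begin{thebibliography}{IKTT26}

\bibitem[Abr90]{Abrashkin} V. Abrashkin, \emph{Ramification in \'etale cohomology}, Invent. Math. \textbf{101} (1990), 631--640.

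\bibitem[BKM25]{BKM} A. Bayer, A. Kuznetsov and E. Macr\`i, \emph{Mukai models of Fano varieties}, arXiv:2501.16157.

\bibitem[Bea00]{Beauville} A. Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. \textbf{48} (2000), 39--64.

\bibitem[DIM12]{DIM} O. Debarre, A. Iliev and L. Manivel, \emph{On the period map for prime Fano threefolds of degree 10}, J. Algebraic Geom. \textbf{21} (2012), 21--59.

\bibitem[DK18]{DK18} O. Debarre and A. Kuznetsov, \emph{Gushel--Mukai varieties: classification and birationalities}, Algebr. Geom. \textbf{5} (2018), 15--76.

\bibitem[DK20a]{DKcov} O. Debarre and A. Kuznetsov, \emph{Double covers of quadratic degeneracy and Lagrangian intersection loci}, Math. Ann. \textbf{378} (2020), 1435--1469.

\bibitem[DK20b]{DKjac} O. Debarre and A. Kuznetsov, \emph{Gushel--Mukai varieties: intermediate Jacobians}, \'Epijournal G\'eom. Alg\'ebrique \textbf{4} (2020), Art.~19.

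\bibitem[DK20c]{DKmod} O. Debarre and A. Kuznetsov, \emph{Gushel--Mukai varieties: moduli}, Internat. J. Math. \textbf{31} (2020), 2050013.

\bibitem[Dru00]{Druel} S. Druel, \emph{Espace des modules des faisceaux de rang 2 semi-stables de classes de Chern $c_1=0$, $c_2=2$ et $c_3=0$ sur la cubique de $\PP^4$}, Internat. Math. Res. Notices (2000), no.~19, 985--1004.

\bibitem[Fal83]{Fal83} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[Fal91]{Fal91} G. Faltings, \emph{Diophantine approximation on abelian varieties}, Ann. of Math. (2) \textbf{133} (1991), 549--576.

\bibitem[Fal94]{Fal94} G. Faltings, \emph{The general case of S. Lang's conjecture}, Barsotti Symposium in Algebraic Geometry, Academic Press, 1994, 175--182.

\bibitem[Fon93]{Fontaine} J.-M. Fontaine, \emph{Sch\'emas propres et lisses sur $\ZZ$}, Proceedings of the Indo-French Conference on Geometry, Hindustan Book Agency, 1993, 43--56.

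\bibitem[IM00]{IM} A. Iliev and D. Markushevich, \emph{The Abel--Jacobi map for a cubic threefold and periods of Fano threefolds of degree 14}, Doc. Math. \textbf{5} (2000), 23--47.

\bibitem[IP99]{IP} V. A. Iskovskikh and Yu. G. Prokhorov, \emph{Fano varieties}, Algebraic Geometry V, Encyclopaedia Math. Sci. \textbf{47}, Springer, 1999.

\bibitem[IKTT24]{IKTT24} T. Ito, A. Kanemitsu, T. Takamatsu and Y. Tanaka, \emph{Arithmetic finiteness of Mukai varieties of genus 7}, arXiv:2409.20046.

\bibitem[IKTT26]{IKTT26} T. Ito, A. Kanemitsu, T. Takamatsu and Y. Tanaka, \emph{Fano threefolds of genus 12 with large automorphism group in positive and mixed characteristic}, arXiv:2601.10106.

\bibitem[JL17]{JL17} A. Javanpeykar and D. Loughran, \emph{Complete intersections: moduli, Torelli, and good reduction}, Math. Ann. \textbf{368} (2017), 1191--1225.

\bibitem[JL18]{JL18} A. Javanpeykar and D. Loughran, \emph{Good reduction of Fano threefolds and sextic surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{18} (2018), 509--535.

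\bibitem[JL21]{JL21} A. Javanpeykar and D. Loughran, \emph{Arithmetic hyperbolicity and a stacky Chevalley--Weil theorem}, J. Lond. Math. Soc. (2) \textbf{103} (2021), 846--869.

\bibitem[Kol89]{Kollar} J. Koll\'ar, \emph{Flops}, Nagoya Math. J. \textbf{113} (1989), 15--36.

\bibitem[Kuz04]{Kuznetsov} A. Kuznetsov, \emph{Derived categories of cubic and $V_{14}$ threefolds}, Proc. Steklov Inst. Math. \textbf{246} (2004), 171--194.

\bibitem[KPS18]{KPS} A. Kuznetsov, Yu. Prokhorov and C. Shramov, \emph{Hilbert schemes of lines and conics and automorphism groups of Fano threefolds}, Jpn. J. Math. \textbf{13} (2018), 109--185.

\bibitem[Lic22]{Licht} P. Licht, \emph{Hyperbolicity of the moduli of certain Fano threefolds}, arXiv:2203.11128.

\bibitem[Log12]{Logachev} D. Logachev, \emph{Fano threefolds of genus 6}, Asian J. Math. \textbf{16} (2012), 515--559.

\bibitem[MT01]{MT} D. Markushevich and A. S. Tikhomirov, \emph{The Abel--Jacobi map of a moduli component of vector bundles on the cubic threefold}, J. Algebraic Geom. \textbf{10} (2001), 37--62.

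\bibitem[Mor82]{Mori} S. Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. (2) \textbf{116} (1982), 133--176.

\bibitem[Mrw95]{Moriwaki} A. Moriwaki, \emph{Remarks on rational points of varieties whose cotangent bundles are generated by global sections}, Math. Res. Lett. \textbf{2} (1995), 113--118.

\bibitem[Muk89]{Mukai} S. Mukai, \emph{Biregular classification of Fano 3-folds and Fano manifolds of coindex 3}, Proc. Nat. Acad. Sci. U.S.A. \textbf{86} (1989), 3000--3002.

\bibitem[O'G16]{OGrady} K. G. O'Grady, \emph{Moduli of double EPW-sextics}, Mem. Amer. Math. Soc. \textbf{240} (2016), no.~1136.

\bibitem[PS74]{PS} C. Peskine and L. Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques. I}, Invent. Math. \textbf{26} (1974), 271--302.

\bibitem[Sch85]{Scholl} A. J. Scholl, \emph{A finiteness theorem for del Pezzo surfaces over algebraic number fields}, J. London Math. Soc. (2) \textbf{32} (1985), 31--40.

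\bibitem[Ste77]{Steenbrink} J. H. M. Steenbrink, \emph{Mixed Hodge structure on the vanishing cohomology}, Real and Complex Singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 525--563.

\bibitem[Tan23]{Tanaka} H. Tanaka, \emph{Fano threefolds in positive characteristic I}, arXiv:2308.08121.

\end{thebibliography}

\end{document}
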